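\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nor}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\cov}{\boldsymbol{\Sigma}}
\newcommand{\ma}{\mathbf{A}}
\newcommand{\mb}{\mathbf{B}}
\newcommand{\md}{\mathbf{D}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\mm}{\mathbf{M}}
\newcommand{\mn}{\mathbf{N}}
\newcommand{\mpp}{\mathbf{P}}
\newcommand{\mq}{\mathbf{Q}}
\newcommand{\mr}{\mathbf{R}}
\newcommand{\mv}{\mathbf{V}}
\newcommand{\my}{\mathbf{Y}}
\newcommand{\mz}{\mathbf{Z}}
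\newcommand{\Filter}{\mathsf{Filter}}

\title{Robust Sub-Gaussian PCA and Schatten Packing by Telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jambulapati, Li and Tian proved two theorems on finding a direction of nearly maximal variance from $\eps$-corrupted sub-Gaussian samples. One gives error $O(\eps\log\eps^{-1})$ in polynomial time. The other gives a larger error in nearly-linear time, assuming a spectral gap. We derive both from one short argument, which also recovers the later gap-free guarantee of Diakonikolas, Kane, Pensia and Pittas. In round $t$, the algorithm downweights the samples once, using the $t$-th power of their current second-moment matrix. The traces of these powers telescope, and the only matrix inequality involved is a one-line consequence of Jensen's inequality. A separate telescoping product gives a short proof of the same authors' width-independent Schatten packing theorem.
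\end{abstract}

\section{Introduction}

This paper gives simpler proofs for the two problems studied by Jambulapati, Li and Tian \cite{JLT20}. The first is our main subject.

\medskip\noindent\textbf{Problem 1: Robust sub-Gaussian PCA.}
An adversary replaces an $\eps$ fraction of $n$ samples from a sub-Gaussian distribution on $\R^d$ with unknown covariance $\cov$. From the result, we must find a unit vector $u$ whose variance $u^\top\cov u$ is close to the largest eigenvalue $\norm{\cov}_\infty$.

\medskip\noindent\textbf{Problem 2: Schatten packing.}
Given positive semidefinite $d\times d$ matrices $\ma_1,\dots,\ma_n$ and $p\ge1$, we must approximately solve
\begin{equation}\label{eq:packing}
\min_{x\in\Delta^n}\Big\lVert\sum_{i\in[n]}x_i\ma_i\Big\rVert_p ,
\end{equation}
where $\Delta^n$ is the probability simplex. The iteration count should not depend on the norms of the $\ma_i$. In \cite{JLT20}, the fast algorithm for Problem~1 calls a solver for a constrained form of Problem~2. Here neither solution uses the other.

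\subsection{Previous work}

\noindent\textbf{Robust PCA.}
Xu, Caramanis and Mannor \cite{XCM13} alternated PCA with outlier removal and compared candidate directions by a trimmed variance. Polynomial-time algorithms with near-optimal error came in \cite{JLT20,KSKO20}. The first algorithm of \cite{JLT20} prunes long samples, then filters along top eigenvectors until a variance test passes. The second combines box-constrained Schatten packing, block power iteration and a spectral-gap argument.

The closest work to ours is by Diakonikolas, Kane, Pensia and Pittas \cite{DKPP23}. They achieve error $O(\eps\log\eps^{-1})$ in time $\widetilde O(nd/\eps^2)$ without a gap; see \cite{JKL24} for a high-probability statement and an extension to several components. Their proof bounds a trace potential by pruning, and shows that filtering decreases it until a stopping condition holds. A certificate lemma then extracts a solution. This is repeated in stages with a doubling exponent, and a martingale argument controls the loss of clean samples.

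\medskip\noindent\textbf{Filtering.}
Filtering, and the invariant that more bad mass is removed than good, come from \cite{DKK19}; see \cite{DHL19} for soft downweighting with matrix scores. Scoring by sketched matrix powers, analyzed through a trace inequality of \cite{JLT20}, is due to \cite{DKKLT22} and was developed in \cite{DKPP22,DKPP23}. A randomized filter with a single adaptive clipping threshold appears in \cite{LKKO21}. We use all of these ideas.

\medskip\noindent\textbf{Multiplicative iterations.}
The packing solver of \cite{JLT20} extends that of \cite{MRWZ16}, combining a second-order potential estimate, mirror descent and binary search. We instead multiply each weight by a power of its partial derivative. Such updates are classical \cite{Ari76,Cov84}, and Chu and Li \cite{CL26} give a general convergence theory for them under a Hessian condition. Our coordinatewise telescoping follows the John ellipsoid analysis of \cite{CCLY19}.

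\subsection{Our results}

\noindent\textbf{Robust sub-Gaussian PCA.}
Throughout, $\eps\in(0,\frac12]$, $\delta\in(0,1)$ and $\rho:=\eps\log\eps^{-1}$. The model, which is that of \cite{JLT20}, is stated as Assumption~\ref{as:model}.

\begin{theorem}\label{thm:exact}
Under Assumption~\ref{as:model}, suppose $n\ge(d+\log\delta^{-1})/\rho^2$. A deterministic implementation of Algorithm~\ref{alg:pca} takes time $O(nd^2\rho^{-1}\log(2d)\log n)$. With probability at least $1-\delta$, it returns a unit vector $u$ with
\[u^\top\cov u>(1-C\eps\log\eps^{-1})\norm{\cov}_\infty ,\]
where $C$ is a universal multiple of the sub-Gaussian parameter $c$.
\end{theorem}

\begin{theorem}\label{thm:fast}
Under the same hypotheses, a randomized implementation of Algorithm~\ref{alg:pca} gives the same guarantee in time $O(nd\rho^{-2}\log^2(2d)\log\frac n\delta)$.
\end{theorem}

Theorem~\ref{thm:exact} contains Theorem~1 of \cite{JLT20}, including its time bound $O(\frac{nd^2}{\eps}\log\frac{n}{\delta\eps}\log\frac n\delta)$. Theorem~\ref{thm:fast} contains their Theorem~2, which has error $O(\sqrt{\rho\log d})$ and time $\widetilde O(nd\eps^{-4.5}+ndt\eps^{-1.5})$ when at most $t$ eigenvalues are close to the largest.\footnote{We have $\rho\le\sqrt{\rho\log d}$ for $d\ge2$, and $d=1$ is trivial. As usual, $\widetilde O$ is read as hiding the logarithm of the inverse failure probability. The sketches in \cite{JLT20} are run with inverse-polynomial failure probability.} Up to logarithmic factors, Theorem~\ref{thm:fast} is known from \cite{DKPP23,JKL24}. The contribution here is the proof.

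The main new step is to \emph{raise the exponent by one after every filtering step}. Let $\mm_t$ be the weighted second-moment matrix in round $t$. Filtering against $\mm_t^t$ ensures
\[\Tr\mm_{t+1}^{t+1}\le\ip{\mm_{t+1}}{\mm_t^t}\le(1+O(\rho))\ip{\cov}{\mm_t^t}.\]
The sequence $\Tr\mm_t^t$ starts at $\Tr\id=d$, however large the outliers are. The clean samples force it to grow, in some round, by a factor close to $\norm{\cov}_\infty$. In that round the display says that $\mm_t^t$ is concentrated on directions of high true variance. This removes the need for pruning, eigenvector computations, a stopping test and stages. The filter is a single deterministic update, so it needs no inner loop or martingale.

\medskip\noindent\textbf{Schatten packing.}
Although packing is no longer needed for PCA, we also prove Theorem~3 of \cite{JLT20}. We do not treat its box-constrained variant, which served there as a tool for PCA.

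\begin{theorem}\label{thm:packing}
For real $p\ge1$, Algorithm~\ref{alg:packing} finds a $(1+\eps)$-approximate minimizer of \eqref{eq:packing} in $O(p\eps^{-1}\log(2nd))$ iterations. For odd $p$, with total failure probability at most $\delta$, each iteration takes time $O(\mathrm{nnz}\cdot p\eps^{-2}\log\frac{ndp}{\eps\delta})$, where $\mathrm{nnz}$ counts the nonzero entries of the input.
\end{theorem}

\section{Preliminaries}

\noindent\textbf{General notation.}
We write $[n]=\{1,\dots,n\}$. Running times count operations on real numbers, and a Gaussian sample has unit cost.

\medskip\noindent\textbf{Matrices.}
For symmetric matrices, $\preceq$ is the Loewner order, $\ip{\mm}{\mn}=\Tr(\mm\mn)$, and $\norm{\mm}_p$ is the $\ell_p$ norm of the eigenvalues. We set $\mm^0=\id$. For $\mm\succeq0$, a unit vector $v$ and an integer $t\ge0$, Jensen's inequality in an eigenbasis of $\mm$ gives
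\begin{equation}\label{eq:jensen}
v^\top\mm^tv\ge(v^\top\mm v)^t .
\end{equation}
The next fact is Lemma~7 of \cite{JLT20}, proved there by an extended Lieb--Thirring inequality.

\begin{fact}\label{fact:trace}
If $0\preceq\mn\preceq\mm$ and $t\ge0$ is an integer, then $\Tr\mn^{t+1}\le\ip{\mn}{\mm^t}$.
\end{fact}
\begin{proof}
Diagonalize $\mn=\sum_j\mu_jv_jv_j^\top$. By \eqref{eq:jensen}, $\ip{\mn}{\mm^t}=\sum_j\mu_j\,v_j^\top\mm^tv_j\ge\sum_j\mu_j^{t+1}$.
\end{proof}

\noindent\textbf{Distributions.}
The fast implementations use the following standard sketch.

\begin{fact}\label{fact:sketch}
Fix $d\times d$ matrices $\mpp,\my\succeq0$ and $\alpha,\beta\in(0,1)$. Let $\mz$ have $k$ independent $\Nor(0,\my/k)$ columns, where $k$ is at least a large universal multiple of $\alpha^{-2}\log\frac{2d}\beta$. With probability at least $1-\beta$,
\[e^{-\alpha}\ip{\mpp}{\my}\le\ip{\mpp}{\mz\mz^\top}\le e^{\alpha}\ip{\mpp}{\my}.\]
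\end{fact}
\begin{proof}
By rotation invariance, the middle term is distributed as $\sum_j\mu_j\xi_j$, where $\mu_j\ge0$ are the eigenvalues of $\my^{1/2}\mpp\my^{1/2}$ and $k\xi_j\sim\chi^2_k$. Apply the Chernoff bound $\Pr[|\log\xi_j|>\alpha]\le2e^{-\Omega(k\alpha^2)}$ to each $j\in[d]$.
\end{proof}

\begin{assumption}[Corruption model]\label{as:model}
Draw $n$ independent copies of a mean-zero vector $X\in\R^d$ with covariance $\cov\neq0$, satisfying $\E\exp(v^\top X)\le\exp(\frac c2v^\top\cov v)$ for all $v$. An adversary inspects them and replaces at most $m:=\lfloor\eps n\rfloor$ of them. The algorithm receives the resulting $X_1,\dots,X_n$, along with $\eps$ and $c\ge1$. We write $B$ for the replaced indices and $G=[n]\setminus B$.
\end{assumption}

Until Section~\ref{sec:packing}, let $\ma_i:=\frac1nX_iX_i^\top$. Sub-Gaussianity is used only for the usual stability property, which Appendix~\ref{app:conc} proves by a union bound.

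\begin{lemma}\label{lem:stable}
Let $\gamma:=Kc\rho$ for a large universal constant $K\ge1$. Under the hypotheses of Theorem~\ref{thm:exact}, with probability at least $1-\frac\delta2$,
\begin{equation}\label{eq:stable}
(1-\gamma)\cov\preceq\sum_{i\in G\setminus S}\ma_i\preceq(1+\gamma)\cov\qquad\text{for all $S\subseteq[n]$ with $|S|\le m$.}
\end{equation}
\end{lemma}

\section{Robust sub-Gaussian PCA via increasing powers}\label{sec:pca}

We prove Theorems~\ref{thm:exact} and~\ref{thm:fast} with $C=175Kc$. We may assume $\gamma\le\frac13$, since otherwise any unit vector will do. Given \eqref{eq:stable}, everything in this section is deterministic.

\subsection{A one-step filter}

For $\my\succeq0$, define the scores $a_i=\ip{\ma_i}{\my}\ge0$ and let $H$ index the $m$ largest, with ties broken arbitrarily. The \emph{trimmed variance} $f(\my):=\sum_{i\notin H}a_i$ estimates $s:=\ip{\cov}{\my}$. Indeed, $H$ has at least as much total score as $B$, so \eqref{eq:stable} gives
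\begin{equation}\label{eq:trim}
(1-\gamma)s\le\sum_{i\in G\setminus H}a_i\le f(\my)\le\sum_{i\in G}a_i\le(1+\gamma)s .
\end{equation}
Subtracting the second term of this chain from the third and from the fourth yields
\begin{equation}\label{eq:tails}
\sum_{i\in B\setminus H}a_i\le2\gamma s,\qquad\sum_{i\in G\cap H}a_i\le2\gamma s .
\end{equation}
For weights $w\in[0,1]^n$, the procedure $\Filter(w,\my)$ finds $\tau>0$ with
\[\sum_{i\in H}w_i\min(a_i,\tau)=6\gamma f(\my),\qquad\text{and sets}\quad w_i'=w_i\Big(1-\frac{\min(a_i,\tau)}{\tau}\Big)\quad\text{for }i\in H.\]
The other weights are unchanged. If no such $\tau$ exists, it returns $w'=w$. The equation is piecewise linear in $\tau$, so sorting the scores solves it in time $O(n\log n)$.

\begin{lemma}\label{lem:filter}
Assume \eqref{eq:stable} and $\ip{\cov}{\my}>0$. Then $w'=\Filter(w,\my)$ satisfies $0\le w'\le w$ and
\[\sum_{i\in G}(w_i-w_i')\le\sum_{i\in B}(w_i-w_i'),\qquad\sum_{i\in B}w_i'\ip{\ma_i}{\my}\le10\gamma\ip{\cov}{\my}.\]
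\end{lemma}
\begin{proof}
By \eqref{eq:trim}, $0<\frac23s\le f(\my)\le\frac43s$. Suppose $\tau$ exists. The total weight removed is $6\gamma f(\my)/\tau\ge4\gamma s/\tau$. By \eqref{eq:tails}, at most $2\gamma s/\tau$ of it comes from $G$, which gives the first inequality. For $i\in H$ we have $w_i'a_i\le w_i\min(a_i,\tau)$, because $w_i'=0$ when $a_i\ge\tau$. Hence
\[\sum_{i\in H}w_i'a_i\le6\gamma f(\my)\le8\gamma s.\]
If $\tau$ does not exist, nothing is removed, and the same display holds by the intermediate value theorem. In both cases, adding the first bound of \eqref{eq:tails} gives the second inequality.
\end{proof}

\subsection{Algorithm and analysis}

\begin{algorithm}[H]
\caption{$\mathsf{FilteredPowers}(\{X_i\}_{i\in[n]},m,\gamma)$}\label{alg:pca}
\begin{algorithmic}[1]
\STATE $w^{(0)}\gets(1,\dots,1)$, \ $T\gets\lceil\gamma^{-1}\log(2d)\rceil$
\FOR{$t=0,\dots,T-1$}
\STATE Compute $\mz_t$ with $\mz_t\mz_t^\top\approx\my_t$, where $\mm_t:=\sum_iw_i^{(t)}\ma_i$ and $\my_t:=\mm_t^t$
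\STATE $w^{(t+1)}\gets\Filter(w^{(t)},\mz_t\mz_t^\top)$
\ENDFOR
\RETURN the $u$ maximizing $f(uu^\top)$ among the normalized nonzero columns of $\mz_0,\dots,\mz_{T-1}$
\end{algorithmic}
\end{algorithm}

Write $\lambda=\norm{\cov}_\infty$. Line~3 may use an exact factorization, but all we require is
\begin{equation}\label{eq:approx}
\tfrac12\ip{\mpp}{\my_t}\le\ip{\mpp}{\mz_t\mz_t^\top}\le2\ip{\mpp}{\my_t}\qquad\text{for }\mpp\in\{\ma_1,\dots,\ma_n,\ \cov,\ \lambda\id-\cov\}.
\end{equation}
Adding the last two cases shows that \eqref{eq:approx} then holds for $\mpp=\id$ as well.

\begin{proposition}\label{prop:main}
If \eqref{eq:stable} holds, and \eqref{eq:approx} holds in every round, then the output of Algorithm~\ref{alg:pca} satisfies $u^\top\cov u\ge(1-174\gamma)\lambda$.
\end{proposition}
\begin{proof}
\emph{The trace grows in some round.} We show by induction on $t\le T$ that
\[\sum_{i\in G}(1-w_i^{(t)})\le\sum_{i\in B}(1-w_i^{(t)})\le m.\]
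This is clear for $t=0$. If it holds for $t$, then $(1-w_i^{(t)})_{i\in G}$ is a convex combination of indicators of sets of size at most $m$, so \eqref{eq:stable} gives $\mm_t\succeq(1-\gamma)\cov$. By \eqref{eq:jensen}, a top unit eigenvector $v$ of $\cov$ satisfies
\begin{equation}\label{eq:lower}
\Tr\my_t\ge v^\top\my_tv\ge((1-\gamma)\lambda)^t .
\end{equation}
In particular $\ip{\cov}{\my_t}>0$. For $t<T$, Lemma~\ref{lem:filter} therefore applies to $\mz_t\mz_t^\top$ and completes the induction. Since $\Tr\my_0=d$, the case $t=T$ of \eqref{eq:lower} shows that some $t<T$ has
\begin{equation}\label{eq:growth}
\frac{\Tr\my_{t+1}}{\Tr\my_t}\ge d^{-1/T}(1-\gamma)\lambda\ge(1-2\gamma)\lambda .
\end{equation}

\emph{Growth implies high variance.} Fix this $t$. As $0\preceq\mm_{t+1}\preceq\mm_t$, Fact~\ref{fact:trace} gives
\begin{equation}\label{eq:upper}
\Tr\my_{t+1}\le\ip{\mm_{t+1}}{\my_t}\le\sum_{i\in G}\ip{\ma_i}{\my_t}+\sum_{i\in B}w_i^{(t+1)}\ip{\ma_i}{\my_t}\le(1+41\gamma)\ip{\cov}{\my_t}.
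\end{equation}
Here the sum over $G$ is at most $(1+\gamma)\ip{\cov}{\my_t}$ by \eqref{eq:stable}. The sum over $B$ is at most $40\gamma\ip{\cov}{\my_t}$ by Lemma~\ref{lem:filter} and two uses of \eqref{eq:approx}. Together, \eqref{eq:growth} and \eqref{eq:upper} imply $\ip{\cov}{\my_t}\ge(1-43\gamma)\lambda\Tr\my_t$.

\emph{Some column is good.} Summing over the columns $z$ of $\mz_t$ and using \eqref{eq:approx},
\[\sum_zz^\top(\lambda\id-\cov)z\le2\ip{\lambda\id-\cov}{\my_t}\le86\gamma\lambda\Tr\my_t\le172\gamma\lambda\sum_z\norm{z}_2^2 .\]
So some normalized nonzero column $u_0$ has $u_0^\top\cov u_0\ge(1-172\gamma)\lambda$. The output has $f(uu^\top)\ge f(u_0u_0^\top)$, and \eqref{eq:trim} gives $u^\top\cov u\ge\frac{1-\gamma}{1+\gamma}u_0^\top\cov u_0\ge(1-174\gamma)\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Form $\mm_t$, compute $\my_t$ by repeated squaring, and let $\mz_t$ be a $d\times d$ Cholesky factor of $\my_t$, with a zero column for each zero pivot. Then \eqref{eq:approx} holds, so Lemma~\ref{lem:stable} and Proposition~\ref{prop:main} give correctness. Computing $\mz_t$ and all products $X_i^\top\mz_t$ costs $O(nd^2+d^3\log T)$. Filtering and evaluating the $d$ columns then cost $O(nd\log n)$. Since $d\le n$ and $T=O(\rho^{-1}\log(2d))=O(n)$, each of the $T$ rounds costs $O(nd^2\log n)$.
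\end{proof}

\section{Robust sub-Gaussian PCA in nearly-linear time}

Only the implementation of Line~3 changes.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Let $\mz_t$ have $k$ independent $\Nor(0,\my_t/k)$ columns, drawn afresh in each round. Conditionally on the data and the earlier rounds, $\my_t$ and the $n+2$ matrices $\mpp$ in \eqref{eq:approx} are fixed and positive semidefinite. Apply Fact~\ref{fact:sketch} with $\alpha=\log2$ and $\beta=\delta/(2(n+2)T)$, so that $k=O(\log\frac n\delta)$. Then \eqref{eq:approx} holds in all rounds with probability at least $1-\frac\delta2$. Lemma~\ref{lem:stable} and Proposition~\ref{prop:main} again give correctness.

To draw a column, write $\mm_t=\mr\mr^\top$, where $\mr$ has columns $(w_i^{(t)}/n)^{1/2}X_i$. With $g\sim\Nor(0,\id/k)$ of the appropriate dimension, take $\mm_t^{t/2}g$ for even $t$ and $\mm_t^{(t-1)/2}\mr g$ for odd $t$. This uses $t$ multiplications by $\mr$ or $\mr^\top$, each costing $O(nd)$. The scores, the filter and the trimmed variances of the $k$ columns cost $O(ndk+n\log n)$ per round, using linear-time selection. The total is $O(ndkT^2)$, as claimed.
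\end{proof}

\section{Schatten packing}\label{sec:packing}

Now let $\ma_1,\dots,\ma_n\succeq0$ be arbitrary. We assume they are nonzero, as \eqref{eq:packing} is otherwise trivial. Like \cite{JLT20}, we use the Lieb--Thirring inequality \cite{LT76}: for $\md,\mq\succeq0$ and $p\ge1$, $\Tr(\md^{1/2}\mq\md^{1/2})^p\le\Tr(\md^p\mq^p)$. Applied in dimension $nd$, it controls reweightings of any size, so no Taylor expansion is needed.

\begin{lemma}\label{lem:reweight}
Let $\mb_i\succeq0$ and $r_i\ge0$ for $i\in[n]$, and let $\mm=\sum_i\mb_i$. For $p\ge1$,
\[\Big\lVert\sum_ir_i\mb_i\Big\rVert_p^p\le\sum_ir_i^p\ip{\mb_i}{\mm^{p-1}}.\]
\end{lemma}
\begin{proof}
Put $\mr=(\mb_1^{1/2}\ \cdots\ \mb_n^{1/2})$ and $\md=\operatorname{diag}(r_1\id,\dots,r_n\id)$. The left side is
\[\Tr(\mr\md\mr^\top)^p=\Tr(\md^{1/2}\mr^\top\mr\md^{1/2})^p\le\Tr\big(\md^p(\mr^\top\mr)^p\big).\]
Since $\mr\mr^\top=\mm$, a singular value decomposition shows $(\mr^\top\mr)^p=\mr^\top\mm^{p-1}\mr$. The $i$-th diagonal block of this matrix has trace $\ip{\mb_i}{\mm^{p-1}}$.
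\end{proof}

\begin{algorithm}[H]
\caption{$\mathsf{MultiplicativePacking}(\{\ma_i\}_{i\in[n]},\eps,p)$}\label{alg:packing}
\begin{algorithmic}[1]
\STATE $\alpha\gets\eps/10$, \ $T\gets\lceil p\alpha^{-1}\log(2nd)\rceil$, \ $w_i^{(0)}\gets1/\Tr\ma_i$ for all $i$
\FOR{$t=0,\dots,T-1$}
\STATE For all $i$, compute $g_i^{(t)}$ within a factor $e^{\alpha}$ of $\ip{\ma_i}{\mm_t^{p-1}}$, where $\mm_t:=\sum_jw_j^{(t)}\ma_j$
\STATE $w_i^{(t+1)}\gets w_i^{(t)}(g_i^{(t)})^{-1/p}$ for all $i$
\ENDFOR
\RETURN $w^{(t)}/\norm{w^{(t)}}_1$ for the $t<T$ minimizing $\big(\sum_iw_i^{(t)}g_i^{(t)}\big)^{1/p}/\norm{w^{(t)}}_1$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Positive weights put the range of $\ma_i$ inside that of $\mm_t$, so $g_i^{(t)}>0$ and the weights stay positive. Let $N_t=\norm{\mm_t}_p$, and let $\nu_t=N_t/\norm{w^{(t)}}_1$ be the objective value of the normalized iterate. The matrix $\mv_t=(\mm_t/N_t)^{p-1}$ has $\norm{\mv_t}_q=1$, where $\frac1p+\frac1q=1$. Lemma~\ref{lem:reweight}, with $\mb_i=w_i^{(t)}\ma_i$ and $r_i=(g_i^{(t)})^{-1/p}$, gives $N_{t+1}^p\le e^\alpha\norm{w^{(t)}}_1$. Fix $i$ and put $\psi_t=N_t/(w_i^{(t)}\Tr\ma_i)$. Then
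\[\Big(\frac{\psi_{t+1}}{\psi_t}\Big)^p=\frac{N_{t+1}^p\,g_i^{(t)}}{N_t^p}\le e^{2\alpha}\frac{\ip{\ma_i}{\mv_t}}{\nu_t},\qquad\psi_0\le\Tr\mm_0=n,\qquad\psi_T\ge\frac{N_T}{\Tr\mm_T}\ge\frac1d .\]
Multiply over $t<T$ and apply the AM--GM inequality. For $\mv=\frac1T\sum_{t<T}\mv_t$, this gives
\[\ip{\ma_i}{\mv}\ge e^{-2\alpha}(nd)^{-p/T}\min_{t<T}\nu_t\ge e^{-3\alpha}\min_{t<T}\nu_t\qquad\text{for every }i.\]
As $\norm{\mv}_q\le1$, H\"older's inequality shows that the optimum of \eqref{eq:packing} is at least $e^{-3\alpha}\min_{t<T}\nu_t$. The quantity minimized in Line~6 is within a factor $e^\alpha$ of $\nu_t$. The approximation ratio is therefore at most $e^{5\alpha}\le1+\eps$.

For odd $p$, first discard coordinates on which all $\ma_i$ vanish, so that $d\le\mathrm{nnz}$. Take $g_i^{(t)}=\ip{\ma_i}{\mz\mz^\top}$, where $\mz$ has $k$ fresh independent columns $\mm_t^{(p-1)/2}h$ with $h\sim\Nor(0,\id/k)$. By Fact~\ref{fact:sketch} with $\beta=\delta/(nT)$, it suffices to take $k=O(\eps^{-2}\log\frac{ndp}{\eps\delta})$. An iteration then costs $O(pk\cdot\mathrm{nnz})$.
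\end{proof}

\appendix
\section{Concentration}\label{app:conc}

This is the standard argument, also used in \cite{JLT20}. It needs two textbook facts \cite[Sections 2.7, 2.8, 4.2 and 4.4]{Ver18}.
\begin{itemize}
\item \emph{Bernstein's inequality.} Let $\zeta_1,\dots,\zeta_\ell$ be independent, with variance $1$ and $\E e^{\theta\zeta_j}\le e^{c\theta^2/2}$ for all $\theta\in\R$. For a universal $K_0$ and all $x>0$, $\Pr\big[|\sum_j(\zeta_j^2-1)|>K_0c(\sqrt{\ell x}+x)\big]\le2e^{-x}$.
\item \emph{Nets.} There is a set $U$ of at most $9^d$ unit vectors such that $\norm{\mn}_\infty\le2\max_{v\in U}|v^\top\mn v|$ for every symmetric $d\times d$ matrix $\mn$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
The original samples $X_1',\dots,X_n'$ lie almost surely in the range of $\cov$. Restrict to that range and put $\xi_i=\cov^{-1/2}X_i'$. For each fixed $S\subseteq[n]$, the two facts give
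\[\Pr\Big[\Big\lVert\sum_{i\in S}(\xi_i\xi_i^\top-\id)\Big\rVert_\infty>2K_0c\big(\sqrt{|S|x}+x\big)\Big]\le2\cdot9^de^{-x}.\]
Apply this to $S=[n]$ with $x_0=\log(8\cdot9^d/\delta)\le5n\rho^2$. Apply it also to every set of size at most $m$, with $x_1=x_0+\eps n\log(e/\eps)$. There are at most $(e/\eps)^{\eps n}$ such sets, and $m\le x_1\le5n\rho$ because $\eps\le\frac12$ and $\rho\le1/e$. Outside an event of probability $\frac\delta4+\frac\delta4$,
\[\Big\lVert\frac1n\sum_{i\in[n]}\xi_i\xi_i^\top-\id\Big\rVert_\infty=O(c\rho),\qquad\max_{|S|\le m}\Big\lVert\frac1n\sum_{i\in S}\xi_i\xi_i^\top\Big\rVert_\infty=O(c\rho).\]
For $|S|\le m$, the set $G\setminus S$ arises from $[n]$ by deleting the disjoint sets $B$ and $G\cap S$, each of size at most $m$. Hence $\norm{\frac1n\sum_{i\in G\setminus S}\xi_i\xi_i^\top-\id}_\infty\le Kc\rho$ for a universal $K$. Multiplying on both sides by $\cov^{1/2}$ gives \eqref{eq:stable}.
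\end{proof}

\end{document}
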